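```latex
\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\emb}{\sqsubseteq}
\newcommand{\up}{{\uparrow}}
\newcommand{\hole}{\square}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\PTIME}{\mathsf{PTIME}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}

\title{Piecewise-testable separation of regular tree languages:\\
exponential height and polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

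\begin{document}
\maketitle

\begin{abstract}
Two tree languages are separable by a piecewise-testable language when,
for some $N$, they can be told apart by looking only at the embedded
trees of size at most $N$. For regular languages of ranked trees,
Goubault-Larrecq and Schmitz proved this property decidable, with no
bound on the complexity or on $N$. We show that the problem is
$\PTIME$-complete, and that an exponential $N$ always suffices and is
sometimes needed.

The polynomial-time algorithm extends to the piecewise-testable
languages of unranked trees and forests of Boja\'nczyk, Segoufin and
Straubing. The proof adapts to trees the small-subword method of
Karandikar and Schnoebelen.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A \emph{piece} of a tree is a tree that embeds in it, much as a subword
embeds in a word. Write $s\sim_N t$ if the trees $s$ and $t$ cannot be
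told apart by their pieces with at most $N$ nodes. A tree language is
\emph{piecewise-testable} (PT) if it is a union of $\sim_N$-classes for
some $N$, and the least such $N$ is its \emph{height}.

These languages generalise those of Simon~\cite{Sim75}, and they
correspond to first-order logic without quantifier alternation.
Boja\'nczyk, Segoufin and Straubing~\cite{BSS12} showed how to decide
whether a regular language of unranked forests is PT, for several
notions of piece. \emph{Separation} is a more demanding problem: given
regular languages $K$ and $L$, one asks whether some PT language
contains $K$ and is disjoint from $L$. Such a separator explains why
$K$ and $L$ are disjoint by means of finitely many small patterns.

This article answers the following question: \emph{how hard is it to
decide whether two regular tree languages have a PT separator, and how
large must its height be?}

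\subsubsection*{Related work.}
On words, separation is decidable~\cite{AZ97} and takes polynomial time
for nondeterministic automata~\cite{CMM13,PRZ13}; it is
$\PTIME$-complete~\cite{Mas18}. Czerwi\'nski, Martens and
Masopust~\cite{CMM13} characterised inseparability by the existence of
an infinite \emph{tower}, an increasing sequence that alternates between
the two languages. The length of finite towers is studied
in~\cite{HMT19}. Place and Zeitoun~\cite{PZ22} gave a generic algorithm
for alternation-free logics on words. It computes a greatest fixpoint
over quadruples of states and uses these quadruples as
$\varepsilon$-transitions. Our algorithm has the same shape.

On trees, the closest result is due to Goubault-Larrecq and
Schmitz~\cite{GS16}, who proved that separation is decidable for ranked
trees under homeomorphic embedding. Their procedure searches in parallel
for a separator and for an order ideal that witnesses inseparability,
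and it comes with no complexity bound. We know of no later bound, and of
no procedure for separation in the unranked settings of~\cite{BSS12}.

\subsubsection*{Our contribution.}
We prove that separation is $\PTIME$-complete for nondeterministic
automata in three settings: ranked trees, unranked trees with
embeddings that preserve closest common ancestors, and forests with
arbitrary node deletion (Theorem~\ref{thm-ptime}). In the first two we
show that separable languages have a separator of singly exponential
height (Theorem~\ref{thm-main}). Exponential height is needed already
for binary trees (Proposition~\ref{prop-lower}).

The method comes from Karandikar and Schnoebelen~\cite{KS19}. They
analyse an iterative procedure on PT languages by following heights
instead of automata sizes. Each round is kept under control by their
small-subword theorem: over a fixed alphabet, every word has a
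$\sim_N$-equivalent subword of length polynomial in $N$. On trees that
statement is false (Remark~\ref{rem-fails}), and a direct transposition
would cost an exponential at every step. We therefore keep the
small-subword property as an \emph{invariant}, and require it for one
monotone numerical function instead of a whole $\sim_N$-class. We call
such functions \emph{gauges}. Their witnesses grow by a fixed
polynomial factor at each step. This gives the height bound and, with
it, the correctness of the algorithm.

\subsubsection*{Outline of the article.}
Section~\ref{sec-basics} sets up a notion of piece that covers ranked
and unranked trees at once. Section~\ref{sec-small} introduces small
pieces and gauges. Section~\ref{sec-test} presents the test for
separability and states the main theorem, whose proof is completed in
Section~\ref{sec-height}. Section~\ref{sec-complexity} draws the
algorithmic consequences.

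\section{Basic notions}
\label{sec-basics}

\subsection{Trees and contexts.}
We fix a finite signature $\Sigma$ with two sorts, $0$ and $1$. Each
symbol has a sort and a list of argument sorts, whose length is its
arity. Let $k\geq 1$ bound the arities. A \emph{tree} is a finite
well-sorted expression over $\Sigma$. A \emph{context} is defined
likewise, except that exactly one leaf, the \emph{hole}, carries a fresh
constant $\hole$ (there is one for each sort). A \emph{term} is a tree
or a context. We write $c[s]$ for the result of putting $s$ in the hole
of $c$.

A node has the sort of its label, and a term has the sort of its root.
The size $|s|$ is the number of nodes of $s$, and its depth is the
largest number of nodes on a branch. The $i$-th child of a node $v$ is
written $vi$. Every node counts as being below itself. Paths go
downwards and contain at least one node. The \emph{spine} of a context
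is the path from the root to the hole.

A path is \emph{admissible} if its two ends have sort $0$, or if all its
nodes have sort $1$. (This is a simple case of Friedman's gap
condition.) A context is admissible if its spine is.

A node $v$ of a term $s$, with label $f$ of arity $r$, \emph{cuts} $s$
into components:
\[
s \;=\; s^v_0\bigl[f(s^v_1,\ldots,s^v_r)\bigr]\:.
\]
When $s$ is a context we only cut at nodes of the spine, so that
$s^v_0$ always has exactly one hole.

\subsection{Pieces.}
Let $s$ and $t$ be two trees, or two contexts. An \emph{embedding} of
$s$ in $t$ is a label-preserving map $\varphi$ from the nodes of $s$ to
the nodes of $t$ such that
\begin{itemize}
\item there is an admissible path from the root of $t$ to the image of
the root of $s$, and
\item for every node $v$ of $s$ and every child $vi$, there is an
admissible path from $\varphi(v)i$ to $\varphi(vi)$.
\end{itemize}
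If one exists, we write $s\emb t$ and call $s$ a \emph{piece} of $t$.
Trees are never compared with contexts. Two instances matter to us.
\begin{description}
\item[Ranked trees.] If everything has sort $0$, all paths are
admissible and $\emb$ is the homeomorphic embedding used in~\cite{GS16}.
Words with the subword ordering are the case of unary symbols and one
end marker.
\item[Unranked trees.] Use sort $0$ for trees and sort $1$ for forests,
i.e., lists of trees. Each label $a$ is a symbol of sort $0$ that takes
a forest as argument, and forests are built with $\nil$ and
$\cons(\text{tree},\text{forest})$. An admissible path of sort $1$ then
moves along siblings only. Hence $s\emb t$ means that $s$ is obtained
from $t$ by repeatedly deleting a node with at most one child. We call
this the \emph{Kruskal order}. It is the order of~\cite{BSS12} that
preserves closest common ancestors. The encoding changes sizes by a
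constant factor.
\end{description}

\begin{lemma}
\label{lem-basic}
\leavevmode
\begin{enumerate}
\item Embeddings compose, and $s\emb c[s]$ when $c$ is admissible.
\item A piece of an admissible context is admissible.
\item If $\varphi$ embeds $s$ in $t$, then $s^v_j\emb t^{\varphi(v)}_j$
for every component $j$.
\item If $v$ has label $f$ and $y_j\emb s^v_j$ for $j=0,\ldots,r$, then
$y_0[f(y_1,\ldots,y_r)]\emb s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two admissible paths, one starting where the other ends, form an
admissible path. Moreover, if the path from $u$ to $u'$ is admissible,
so is the path from $\varphi(u)$ to $\varphi(u')$: for sort $1$, it is
made of admissible paths that end in nodes of sort $1$. This gives (1).
For (2), an embedding preserves the sort of the root and sends the spine
into the spine. For (3) one restricts $\varphi$, and for (4) one glues
the given embeddings together.
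\end{proof}

\subsection{Piecewise-testable languages and towers.}
As in the introduction, $s\sim_N t$ means that $s$ and $t$ have the same
pieces of size at most $N$. The languages of height at most $N$ are the
boolean combinations of the filters $\up x=\{t\mid x\emb t\}$ with
$|x|\leq N$. A \emph{separator} for $K$ and $L$ is a PT language that
contains $K$ and is disjoint from $L$. If one exists, $K$ and $L$ are
\emph{separable}.

A \emph{tower} between $K$ and $L$ is a finite or infinite sequence
$s_1\emb s_2\emb\cdots$ whose members lie alternately in $K$ and in $L$.
Its length is its number of members. The following observation
from~\cite{CMM13} holds in any quasi-order.

\begin{fact@dummy}\end{fact@dummy}%
```\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
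\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\emb}{\sqsubseteq}
\newcommand{\up}{{\uparrow}}
\newcommand{\hole}{\square}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\PTIME}{\mathsf{PTIME}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}

\title{Piecewise-testable separation of regular tree languages:\\
exponential height and polynomial time}
\author{}

\begin{document}
\maketitle

\begin{abstract}
Two tree languages are separable by a piecewise-testable language when,
for some $N$, they can be told apart by looking only at the embedded
trees of size at most $N$. For regular languages of ranked trees,
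Goubault-Larrecq and Schmitz proved this property decidable, with no
bound on the complexity or on $N$. We show that the problem is
$\PTIME$-complete, and that an exponential $N$ always suffices and is
sometimes needed.

The polynomial-time algorithm extends to the piecewise-testable
languages of unranked trees and forests of Boja\'nczyk, Segoufin and
Straubing. The proof adapts to trees the small-subword method of
Karandikar and Schnoebelen.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A \emph{piece} of a tree is a tree that embeds in it, much as a subword
embeds in a word. Write $s\sim_N t$ if the trees $s$ and $t$ cannot be
told apart by their pieces with at most $N$ nodes. A tree language is
\emph{piecewise-testable} (PT) if it is a union of $\sim_N$-classes for
some $N$, and the least such $N$ is its \emph{height}.

These languages generalise those of Simon~\cite{Sim75}, and they
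correspond to first-order logic without quantifier alternation.
Boja\'nczyk, Segoufin and Straubing~\cite{BSS12} showed how to decide
whether a regular language of unranked forests is PT, for several
notions of piece. \emph{Separation} is a more demanding problem: given
regular languages $K$ and $L$, one asks whether some PT language
contains $K$ and is disjoint from $L$. Such a separator explains why
$K$ and $L$ are disjoint by means of finitely many patterns.

This article answers the following question: \emph{how hard is it to
decide whether two regular tree languages have a PT separator, and how
large must its height be?}

\subsubsection*{Related work.}
On words, separation is decidable~\cite{AZ97} and takes polynomial time
for nondeterministic automata~\cite{CMM13,PRZ13}; it is
$\PTIME$-complete~\cite{Mas18}. Czerwi\'nski, Martens and
Masopust~\cite{CMM13} characterised inseparability by the existence of
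an infinite \emph{tower}, an increasing sequence that alternates between
the two languages. The length of finite towers is studied
in~\cite{HMT19}. Place and Zeitoun~\cite{PZ22} gave a generic algorithm
for alternation-free logics on words. It computes a greatest fixpoint
over quadruples of states and uses these quadruples as
$\varepsilon$-transitions. Our algorithm has the same shape.

On trees, the closest result is due to Goubault-Larrecq and
Schmitz~\cite{GS16}, who proved that separation is decidable for ranked
trees under homeomorphic embedding. Their procedure searches in parallel
for a separator and for an order ideal that witnesses inseparability,
and it comes with no complexity bound. We know of no later bound, and of
no procedure for separation in the unranked settings of~\cite{BSS12}.

\subsubsection*{Our contribution.}
We prove that separation is $\PTIME$-complete for nondeterministic
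automata in three settings: ranked trees, unranked trees with
embeddings that preserve closest common ancestors, and forests with
arbitrary node deletion (Theorem~\ref{thm-ptime}). In the first two we
show that separable languages have a separator of singly exponential
height (Theorem~\ref{thm-main}). Exponential height is needed already
for binary trees (Proposition~\ref{prop-lower}).

The method comes from Karandikar and Schnoebelen~\cite{KS19}. They
analyse an iterative procedure on PT languages by following heights
instead of automata sizes. Each round is kept under control by their
small-subword theorem: over a fixed alphabet, every word has a
$\sim_N$-equivalent subword of length polynomial in $N$. On trees that
statement is false (Remark~\ref{rem-fails}), and a direct transposition
would cost an exponential at every step. We therefore keep the
small-subword property as an \emph{invariant}, and require it for one
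monotone numerical function instead of a whole $\sim_N$-class. We call
such functions \emph{gauges}. Their witnesses grow by a fixed
polynomial factor at each step. This gives the height bound and, with
it, the correctness of the algorithm.

\subsubsection*{Outline of the article.}
Section~\ref{sec-basics} sets up a notion of piece that covers ranked
and unranked trees at once. Section~\ref{sec-small} introduces small
pieces and gauges. Section~\ref{sec-test} presents the test for
separability and states the main theorem, whose proof is completed in
Section~\ref{sec-height}. Section~\ref{sec-complexity} draws the
algorithmic consequences.

\section{Basic notions}
\label{sec-basics}

\subsection{Trees and contexts.}
We fix a finite signature $\Sigma$ with two sorts, $0$ and $1$. Each
symbol has a sort and a list of argument sorts, whose length is its
arity. Let $k\geq 1$ bound the arities. A \emph{tree} is a finite
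well-sorted expression over $\Sigma$. A \emph{context} is defined
likewise, except that exactly one leaf, the \emph{hole}, carries a fresh
constant $\hole$ (there is one for each sort). A \emph{term} is a tree
or a context. We write $c[s]$ for the result of putting $s$ in the hole
of $c$.

A node has the sort of its label, and a term has the sort of its root.
The size $|s|$ is the number of nodes of $s$, and its depth is the
largest number of nodes on a branch. The $i$-th child of a node $v$ is
written $vi$. Every node counts as being below itself. Paths go
downwards and contain at least one node. The \emph{spine} of a context
is the path from the root to the hole.

A path is \emph{admissible} if its two ends have sort $0$, or if all its
nodes have sort $1$. (This is a simple case of Friedman's gap
condition.) A context is admissible if its spine is.

A node $v$ of a term $s$, with label $f$ of arity $r$, \emph{cuts} $s$
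into components:
\[
s \;=\; s^v_0\bigl[f(s^v_1,\ldots,s^v_r)\bigr]\:.
\]
When $s$ is a context we only cut at nodes of the spine, so that
$s^v_0$ always has exactly one hole.

\subsection{Pieces.}
Let $s$ and $t$ be two trees, or two contexts. An \emph{embedding} of
$s$ in $t$ is a label-preserving map $\varphi$ from the nodes of $s$ to
the nodes of $t$ such that
\begin{itemize}
\item there is an admissible path from the root of $t$ to the image of
the root of $s$, and
\item for every node $v$ of $s$ and every child $vi$, there is an
admissible path from $\varphi(v)i$ to $\varphi(vi)$.
\end{itemize}
If one exists, we write $s\emb t$ and call $s$ a \emph{piece} of $t$.
Trees are never compared with contexts. Two instances matter to us.
\begin{description}
\item[Ranked trees.] If everything has sort $0$, all paths are
admissible and $\emb$ is the homeomorphic embedding used in~\cite{GS16}.
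Words with the subword ordering are the case of unary symbols and one
end marker.
\item[Unranked trees.] Use sort $0$ for trees and sort $1$ for forests,
i.e., lists of trees. Each label $a$ is a symbol of sort $0$ that takes
a forest as argument, and forests are built with $\nil$ and
$\cons(\text{tree},\text{forest})$. An admissible path of sort $1$ then
moves along siblings only. Hence $s\emb t$ means that $s$ is obtained
from $t$ by repeatedly deleting a node with at most one child. We call
this the \emph{Kruskal order}. It is the order of~\cite{BSS12} that
preserves closest common ancestors. The encoding changes sizes by a
constant factor.
\end{description}

\begin{lemma}
\label{lem-basic}
\leavevmode
\begin{enumerate}
\item Embeddings compose, and $s\emb c[s]$ when $c$ is admissible.
\item A piece of an admissible context is admissible.
\item If $\varphi$ embeds $s$ in $t$, then $s^v_j\emb t^{\varphi(v)}_j$
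for every component $j$.
\item If $v$ has label $f$ and $y_j\emb s^v_j$ for $j=0,\ldots,r$, then
$y_0[f(y_1,\ldots,y_r)]\emb s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two admissible paths, one starting where the other ends, form an
admissible path. Moreover, if the path from $u$ to $u'$ is admissible,
so is the path from $\varphi(u)$ to $\varphi(u')$: for sort $1$, it is
made of admissible paths that end in nodes of sort $1$. This gives (1).
For (2), an embedding preserves the sort of the root and sends the spine
into the spine. For (3) one restricts $\varphi$, and for (4) one glues
the given embeddings together.
\end{proof}

\subsection{Piecewise-testable languages and towers.}
As in the introduction, $s\sim_N t$ means that $s$ and $t$ have the same
pieces of size at most $N$. The languages of height at most $N$ are the
boolean combinations of the filters $\up x=\{t\mid x\emb t\}$ with
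$|x|\leq N$. A \emph{separator} for $K$ and $L$ is a PT language that
contains $K$ and is disjoint from $L$. If one exists, $K$ and $L$ are
\emph{separable}.

A \emph{tower} between $K$ and $L$ is a finite or infinite sequence
$s_1\emb s_2\emb\cdots$ whose members lie alternately in $K$ and in $L$.
Its length is its number of members. The next observation, known
from~\cite{CMM13}, holds in any quasi-order when PT languages are taken
to be the finite boolean combinations of filters.

\begin{lemma}
\label{lem-tower}
There is no infinite tower between separable languages.
\end{lemma}
\begin{proof}
Along an increasing sequence, membership in a filter changes at most
once. So membership in a PT language is eventually constant.
\end{proof}

\subsection{Tree automata.}
An automaton $\calA$ has finitely many sorted states and well-sorted
rules $p\to f(p_1,\ldots,p_r)$. We write $L(p)$ for the set of trees
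accepted from $p$, and $C(p,p')$ for the set of contexts accepted from
$p$ once the rule $p'\to\hole$ is added.

An instance of the separation problem is given by one automaton and two
of its states, of the same sort. This is no restriction, since we can
take disjoint unions and replace a set of initial states by a fresh
state. The usual nondeterministic automata for unranked trees translate
in polynomial time to automata over the encoding above; see~\cite{TATA}.

From now on $\calA$ is fixed. It has $n$ states, and at most $m\geq 1$
rules for each symbol. We put
\begin{equation}
\label{eq-constants}
\ell=(n+1)^2\:,\qquad
\kappa=6(k+1)^3\:,\qquad
M=\kappa\,(m^2+1)\:.
\end{equation}

\section{Small pieces and gauges}
\label{sec-small}

We begin by explaining why the small-subword theorem cannot be used as
it stands.

\begin{remark}
\label{rem-fails}
Take a binary symbol $f$, unary symbols $a,b$ and a constant $e$. Let
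$s$ consist of $f$-nodes from which hang the $2^N$ chains $w(e)$ with
$w\in\{a,b\}^N$. No branch of $s$ has more than $N$ unary nodes. A piece
of $s$ that is $\sim_{N+1}$-equivalent to $s$ thus needs one branch for
each $w$, and has size at least $2^N$.
\end{remark}

\subsection{The small-piece lemma.}
Small pieces do exist when less has to be preserved: either a run, or a
short list of given pieces. Both cases follow from one pumping argument.

\begin{lemma}[Small pieces]
\label{lem-small}
\leavevmode
\begin{enumerate}
\item Every tree in $L(p)$ has a piece in $L(p)$ of depth at most
$2\ell$. Every context in $C(p,p')$ has a piece in $C(p,p')$ of depth at
most $2\ell$.
\item If $x_1,\ldots,x_r$, with $r\geq 1$, are pieces of a term $s$,
then there is $y\emb s$ such that $x_i\emb y$ for all $i$ and
$|y|\leq\kappa\,(|x_1|+\cdots+|x_r|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the nodes of a term $s$ are coloured, with $\nu_0$ colours
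reserved for sort $0$ and $\nu_1$ colours for sort $1$. Suppose also
that a set $V$ of nodes is marked, including the hole if there is one.
Let $V(u)$ be the set of marked nodes below $u$.

A \emph{shortcut} is an admissible path from some $u$ to some $u'\neq u$
such that $u$ and $u'$ have the same colour and $V(u)=V(u')$. Taking it
means replacing the subterm at $u$ by the subterm at $u'$. The result is
a smaller piece of $s$ that retains all marked nodes. If the colouring
is a run, it remains a run with the same state at the root and at the
hole. An embedding whose image lies in $V$ remains an embedding, since
its connecting paths can only lose the segment from $u$ to the parent of
$u'$.

Take shortcuts until none is left, and call the result $y$. In $y$,
consider a path on which $V(\cdot)$ is constant. Its nodes of sort $0$
have distinct colours, and so do the nodes in any stretch of consecutive
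nodes of sort $1$. The path therefore has at most
\begin{equation}
\label{eq-flat}
\nu_0+(\nu_0+1)\,\nu_1
\end{equation}
nodes.

(1) Colour by a run and mark only the hole, if any. Then
\eqref{eq-flat} is less than $\ell$, and each branch of $y$ consists of
at most two paths on which $V(\cdot)$ is constant.

(2) Colour each node by its sort, so that \eqref{eq-flat} is at most
$3$. Fix an embedding of each $x_i$ and mark the images. The nonempty
sets $V(u)$ are pairwise nested or disjoint, so there are at most $2|V|$
of them, and the nodes sharing one such set form a path. Hence $y$ has
at most $6|V|$ nodes with $V(u)\neq\emptyset$. All other nodes lie in
subtrees of depth at most $3$ that hang from these. We conclude that
$|y|\leq 6|V|(1+k+k^2+k^3)\leq\kappa|V|$.
\end{proof}

\subsection{Gauges.}

\begin{definition}
A \emph{gauge} is a map $\lambda$ from terms to $\Nat$ such that
$s\emb t$ implies $\lambda(s)\leq\lambda(t)$. A \emph{witness} of $s$ is
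a piece $y\emb s$ with $\lambda(y)=\lambda(s)$. The gauge is
\emph{$N$-bounded} if its values are at most $N$ and every term with a
positive value has a witness of size at most $N$.

A \emph{tie} between $s$ and $t$ is a common witness with a positive
value. The gauge is \emph{tie-free} on $(K,L)$ if there is no tie
between a member of $K$ and a member of $L$. It \emph{splits} $(K,L)$
if, in addition, it is positive on all of $K$ or on all of $L$.
\end{definition}

Being $N$-bounded is the small-subword property for the single quantity
$\lambda$. It is enough to produce separators.

\begin{lemma}
\label{lem-split}
If an $N$-bounded gauge splits two tree languages $K$ and $L$, then they
have a separator of height at most $N$, and all towers between them have
length at most $N+1$.
\end{lemma}
\begin{proof}
Say $\lambda$ is positive on $K$, the other case being symmetric.
Suppose that $s\sim_N t$ with $s\in K$ and $t\in L$. A witness $y$ of
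$s$ of size at most $N$ is also a piece of $t$, so
$\lambda(t)\geq\lambda(s)>0$. In the same way
$\lambda(s)\geq\lambda(t)$. Then $y$ is a tie, which is excluded. So the
union of the $\sim_N$-classes that meet $K$ is a separator.

If $s\emb t$ are consecutive members of a tower and
$\lambda(s)=\lambda(t)$, this value is positive and $s$ is a tie. Thus
$\lambda$ increases strictly along every tower.
\end{proof}

The next lemma lets us combine any number of gauges at no cost.

\begin{lemma}
\label{lem-max}
If finitely many gauges are $N$-bounded and tie-free on $(K,L)$, then so
is their pointwise maximum (taken to be $0$ for the empty family).
\end{lemma}
\begin{proof}
Let $\lambda=\max_i\lambda_i$. If $\lambda(s)=\lambda_i(s)$, a witness
of $s$ for $\lambda_i$ is one for $\lambda$. Now let $y$ be a tie for
$\lambda$ between $s$ and $t$, and choose $i$ with
$\lambda_i(y)=\lambda(y)$. Then
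$\lambda_i(y)\leq\lambda_i(s)\leq\lambda(s)=\lambda_i(y)$, and likewise
for $t$. So $y$ is a tie for $\lambda_i$.
\end{proof}

\section{A fixpoint test for separability}
\label{sec-test}

A \emph{pair} is a couple $\pi=(p,q)$ of states of the same sort. Two
rules $p\to f(p_1,\ldots,p_r)$ and $q\to f(q_1,\ldots,q_r)$ give a
\emph{product rule}
\[
(p,q)\to f\bigl((p_1,q_1),\ldots,(p_r,q_r)\bigr)\:.
\]
A \emph{link} is a couple $e=(\pi,\tau)$ of pairs of the same sort. If
$\pi=(p,q)$ and $\tau=(p',q')$, we let $K_1(e)$ and $K_2(e)$ be the sets
of admissible contexts in $C(p,p')$ and in $C(q,q')$ respectively. One
should read $e$ as the hypothesis that $K_1(e)$ and $K_2(e)$ are
inseparable.

For a set $S$ of links, let $\calA_S$ be the automaton whose states are
the pairs, with all product rules, and with an $\varepsilon$-rule
$\pi\to\tau$ for each $(\pi,\tau)\in S$. We write $L_S(\pi)$ and
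$C_S(\pi,\tau)$ for its tree and context languages. A link survives when
$\calA_S$ can read a context from each of its two sides:
\begin{equation}
\label{eq-phi}
\Phi(S)=\bigl\{\,e=(\pi,\tau)\;\bigm|\;
K_1(e)\cap C_S(\pi,\tau)\neq\emptyset
\text{ and }
K_2(e)\cap C_S(\pi,\tau)\neq\emptyset\,\bigr\}\:.
\end{equation}
Let $S_0$ be the set of all links, and $S_{i+1}=\Phi(S_i)$. Since $\Phi$
is monotone, this sequence decreases. There are at most $n^4$ links, so
$S_*=S_{n^4}$ is a fixpoint of $\Phi$.

\begin{theorem}[Separation and height]
\label{thm-main}
Let $(p,q)$ be a pair and let $H=M^{2\ell(n^4+1)}$. The following are
equivalent:
\begin{enumerate}
\item $L(p)$ and $L(q)$ are separable;
\item there is no infinite tower between $L(p)$ and $L(q)$;
\item $L_{S_*}(p,q)=\emptyset$;
\item $L(p)$ and $L(q)$ have a separator of height at most $H$, and all
towers between them have length at most $H+1$.
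\end{enumerate}
\end{theorem}

\begin{remark}[On tightness]
We have $H=2^{O(n^6\log(2km))}$. Both bounds in (4) must be at least
$2^{\Omega(n)}$. For the height this is Proposition~\ref{prop-lower}.
For towers it holds already on words, over an alphabet that grows with
$n$~\cite{HMT19}.
\end{remark}

\begin{remark}
Links have to be allowed to justify themselves. Consider the two-state
automaton for the parity of the number of leaves, over a binary symbol
and a constant. Here $S_*=S_0$, and the even and odd trees are indeed
inseparable. The least fixpoint of $\Phi$ would not detect this, as it
only contains links that preserve the difference of the two parities.
\end{remark}

The implication $(4)\Rightarrow(1)$ is trivial and $(1)\Rightarrow(2)$
is Lemma~\ref{lem-tower}. We prove $(2)\Rightarrow(3)$ now, and
$(3)\Rightarrow(4)$ in the next section.

\begin{lemma}
\label{lem-sound}
Let $S=\Phi(S)$, $\pi=(p,q)$ and $z\in L_S(\pi)$. Then $z$ is a piece of
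some tree in $L(p)\cap L_S(\pi)$, and of some tree in
$L(q)\cap L_S(\pi)$.
\end{lemma}
\begin{proof}
We prove the first claim by induction on a run of $\calA_S$ on $z$; the
second is symmetric.

If the run starts with a product rule $\pi\to f(\pi_1,\ldots,\pi_r)$,
then $z=f(z_1,\ldots,z_r)$. The induction hypothesis gives trees $z'_j$
with $z_j\emb z'_j$, and $f(z'_1,\ldots,z'_r)$ is as required.

Otherwise the run starts with a link $e=(\pi,\tau)\in S$, where
$\tau=(p',q')$. The induction hypothesis gives
$z'\in L(p')\cap L_S(\tau)$ with $z\emb z'$. Since $e\in\Phi(S)$, there
is an admissible context $c\in C(p,p')\cap C_S(\pi,\tau)$. Then
$c[z']\in L(p)\cap L_S(\pi)$ and $z\emb z'\emb c[z']$.
\end{proof}

If $L_{S_*}(p,q)$ is not empty, applying the two claims of
Lemma~\ref{lem-sound} in turn builds an infinite tower. This proves
$(2)\Rightarrow(3)$.

\section{The height of separators}
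\label{sec-height}

\subsection{The upper bound.}
We show that every link discarded by the iteration is refuted by a
gauge. Say that a set $S$ of links is \emph{$N$-certified}, for some
$N\geq 1$, if for every link $e\notin S$ some $N$-bounded gauge splits
$(K_1(e),K_2(e))$.

To handle trees and contexts together, fix a pair $\tau=(p',q')$, and
for $\pi=(p,q)$ write
\[
E_1(\pi)=L(p)\cup C(p,p')\:,\quad
E_2(\pi)=L(q)\cup C(q,q')\:,\quad
E_S(\pi)=L_S(\pi)\cup C_S(\pi,\tau)\:.
\]
We count $\tau\to\hole$ as one more product rule. The following lemma is
the core of the argument. It turns a term rejected by $\calA_S$ into a
gauge, at a cost that depends only on the depth of the term.

\begin{lemma}
\label{lem-core}
Let $S$ be $N$-certified and let $\pi$ be a pair. Let $x\notin E_S(\pi)$
be a term of depth at most $d$, of the same sort as $\pi$. Then there is
an $NM^d$-bounded gauge $\lambda$ that is tie-free on
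$(E_1(\pi),E_2(\pi))$ and has $\lambda(x)>0$.
\end{lemma}
\begin{proof}
By induction on $d\geq 1$. Write $x=f(x_1,\ldots,x_r)$, where possibly
$r=0$ or $f=\hole$. Let $R$ be the set of product rules with symbol $f$,
so that $|R|\leq m^2$. Consider a rule
$\rho=\bigl(\pi'\to f(\pi_1,\ldots,\pi_r)\bigr)$ in $R$. Since $\calA_S$
does not accept $x$ from $\pi$, one of the following holds.
\begin{itemize}
\item The link $e=(\pi,\pi')$ is not in $S$. We then set $j_\rho=0$ and
let $\lambda_\rho$ be an $N$-bounded gauge that splits
$(K_1(e),K_2(e))$.
\item For some $j\geq 1$ we have $x_j\notin E_S(\pi_j)$. We then set
$j_\rho=j$ and let $\lambda_\rho$ be the gauge that the induction
hypothesis gives for $x_j$ and $\pi_j$.
\end{itemize}
If both hold we choose either. When $d=1$ only the first case can occur.
In all cases $\lambda_\rho$ is $NM^{d-1}$-bounded.

Call a node $v$ of a term $s$ a \emph{site} if some embedding of $x$ in
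$s$ sends the root to $v$. This means that $v$ has label $f$, that
$s^v_0$ is admissible, and that $x_j\emb s^v_j$ for $j=1,\ldots,r$. (In
a context, all sites lie on the spine.) We define
\begin{equation}
\label{eq-gauge}
\lambda(s)=\max_{v\text{ a site of }s}
\Bigl(1+\sum_{\rho\in R}\lambda_\rho\bigl(s^v_{j_\rho}\bigr)\Bigr)\:,
\end{equation}
with $\lambda(s)=0$ if $s$ has no site. Clearly $\lambda(x)>0$. By
Lemma~\ref{lem-basic}, an embedding sends sites to sites and does not
decrease any summand of \eqref{eq-gauge}. So $\lambda$ is a gauge.

\medskip\noindent\emph{The gauge is $NM^d$-bounded.}
Its values are at most $1+m^2NM^{d-1}\leq NM^d$. Let $\lambda(s)>0$ and
let $v$ be a site that attains the maximum. Put $x_0=\hole$; this is a
piece of $s^v_0$ because $s^v_0$ is admissible.

For each $j\in\{0,\ldots,r\}$, collect the following pieces of $s^v_j$:
the term $x_j$ and, for each $\rho$ with $j_\rho=j$ and
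$\lambda_\rho(s^v_j)>0$, a witness for $\lambda_\rho$ of size at most
$NM^{d-1}$. Lemma~\ref{lem-small}\,(2) gives one piece $y_j\emb s^v_j$
that contains them all. Let $y=y_0[f(y_1,\ldots,y_r)]$.

By Lemma~\ref{lem-basic}, $y$ is a piece of $s$ and the displayed
occurrence of $f$ is a site of $y$. Its summands are the same as those
of $v$, so $y$ is a witness of $s$. Finally
$\sum_{j=0}^r|x_j|=|x|\leq(k+1)^{d-1}\leq M^{d-1}$, whence
\[
|y|=\sum_{j=0}^r|y_j|
\leq\kappa\bigl(|x|+m^2NM^{d-1}\bigr)
\leq\kappa\,(m^2+1)\,NM^{d-1}=NM^d\:.
\]

\medskip\noindent\emph{The gauge is tie-free.}
Suppose that $y$ is a tie between $s\in E_1(\pi)$ and $t\in E_2(\pi)$.
Let $u$ be a site of $y$ that attains the maximum. Let $v$ and $w$ be
its images under embeddings of $y$ in $s$ and in $t$. No summand
decreases from $u$ to $v$ or to $w$, and
$\lambda(y)=\lambda(s)=\lambda(t)$. Therefore no summand increases
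either:
\begin{equation}
\label{eq-equal}
\lambda_\rho\bigl(y^u_{j_\rho}\bigr)
=\lambda_\rho\bigl(s^v_{j_\rho}\bigr)
=\lambda_\rho\bigl(t^w_{j_\rho}\bigr)
\qquad\text{for all }\rho\in R\:.
\end{equation}
Take runs showing that $s\in E_1(\pi)$ and $t\in E_2(\pi)$. The rules
they use at $v$ and $w$ form a product rule
$\rho=\bigl(\pi'\to f(\pi_1,\ldots,\pi_r)\bigr)\in R$. Let $j=j_\rho$.
By \eqref{eq-equal} and Lemma~\ref{lem-basic}\,(3), $y^u_j$ is a common
witness of $s^v_j$ and $t^w_j$ for $\lambda_\rho$.

If $j=0$, then $s^v_0\in K_1(e)$ and $t^w_0\in K_2(e)$ for
$e=(\pi,\pi')$. The common value is positive because $\lambda_\rho$
splits these two sets. If $j\geq 1$, then $s^v_j\in E_1(\pi_j)$ and
$t^w_j\in E_2(\pi_j)$. The common value is positive because
$x_j\emb y^u_j$ and $\lambda_\rho(x_j)>0$. In both cases we have a tie
that the choice of $\lambda_\rho$ excludes.
\end{proof}

The small-piece lemma shows that terms of depth $2\ell$ are all we need
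to consider.

\begin{lemma}
\label{lem-round}
Let $S$ be $N$-certified. Then $\Phi(S)$ is $NM^{2\ell}$-certified.
Moreover, if $L_S(p,q)=\emptyset$, then some $NM^{2\ell}$-bounded gauge
splits $(L(p),L(q))$.
\end{lemma}
\begin{proof}
Let $e=(\pi,\tau)$ be a link outside $\Phi(S)$. By symmetry, assume that
$K_1(e)\cap C_S(\pi,\tau)=\emptyset$. We apply Lemma~\ref{lem-core},
with this $\tau$, to each of the finitely many $x\in K_1(e)$ of depth at
most $2\ell$. Let $\lambda$ be the maximum of the resulting gauges. By
Lemma~\ref{lem-max}, it is $NM^{2\ell}$-bounded and tie-free on
$(E_1(\pi),E_2(\pi))$, hence on $(K_1(e),K_2(e))$. By
Lemmas~\ref{lem-small}\,(1) and~\ref{lem-basic}\,(2), every context in
$K_1(e)$ has one of these $x$ as a piece. So $\lambda$ is positive on
$K_1(e)$.

For the second claim, take $\pi=\tau=(p,q)$ and argue in the same way
with the trees $x\in L(p)$ of depth at most $2\ell$.
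\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm-main}]
The set $S_0$ is $1$-certified, since no link lies outside it. By
Lemma~\ref{lem-round}, $S_i$ is $M^{2\ell i}$-certified for all $i$. If
$L_{S_*}(p,q)=\emptyset$, the second claim of that lemma gives an
$H$-bounded gauge that splits $(L(p),L(q))$. Lemma~\ref{lem-split} then
yields (4).
\end{proof}

\subsection{The lower bound.}
Consider ranked trees over a binary symbol $f$ and a constant $a$. Let
$B_0=a$ and $B_{i+1}=f(B_i,B_i)$. A deterministic bottom-up automaton
with $j+1$ states can compute the largest $i\leq j$ such that $B_i$ is a
piece of its input. It recognises both $\up B_j$ and the complement of
$\up B_j$. The only separator for these two languages is $\up B_j$
itself.

\begin{proposition}
\label{prop-lower}
For $j\geq 1$, the language $\up B_j$ has height $|B_j|=2^{j+1}-1$.
\end{proposition}
\begin{proof}
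The height is at most $|B_j|$. Let $N=|B_j|-1$ and define
\[
t_1=a\:,\qquad
c_i=f\bigl(t_i,f(\hole,t_i)\bigr)\:,\qquad
t_{i+1}=c_i^N[a]\:.
\]
The contexts $c_i$ play the part of the rich factors of~\cite{KS19}. We
claim that $t_i$ avoids $B_i$, i.e., $B_i\not\emb t_i$, and that every
tree of size at most $N$ that avoids $B_i$ is a piece of $t_i$. This is
clear for $i=1$. Assume it for $i$.

Every inner node of $t_{i+1}$ has a child whose subtree avoids $B_i$, so
$t_{i+1}$ avoids $B_{i+1}$. Now let $x$ avoid $B_{i+1}$, with
$|x|\leq N$. We show $x\emb c_i^{|x|}[a]$ by induction on $|x|$, the
case $x=a$ being trivial. If $x=f(x_1,x_2)$, one of $x_1,x_2$ avoids
$B_i$ and so is a piece of $t_i$. The other is a piece of
$c_i^{|x|-1}[a]$. One of the two displayed $f$-nodes of $c_i$ can then
receive the root of $x$. This proves the claim.

All trees of size at most $N$ avoid $B_j$, so they are all pieces of
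$t_j$. Hence $t_j\sim_N f(t_j,B_j)$, and only the second of these trees
lies in $\up B_j$.
\end{proof}

\section{Deciding separability}
\label{sec-complexity}

Besides the two orders of Section~\ref{sec-basics}, we consider the main
order of~\cite{BSS12}. In the \emph{deletion order} on unranked forests,
one may delete any node, and its children take its place. The
corresponding PT languages are those defined by boolean combinations of
existential first-order sentences over the ancestor relation and the
document order.

\begin{theorem}[Complexity of separation]
\label{thm-ptime}
Separability of languages given by nondeterministic automata is
$\PTIME$-complete for
\begin{enumerate}
\item ranked trees with homeomorphic embedding;
\item unranked trees or forests with the Kruskal order;
\item unranked forests with the deletion order.
\end{enumerate}
The signature is part of the input in all three cases.
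\end{theorem}

Case (3) reduces to case (1) through the next lemma. We use Kruskal's
theorem~\cite{Kru60}: ranked trees over a finite signature are
well-quasi-ordered by $\emb$. In a well-quasi-order, every upward-closed
set is a finite union of filters.

\begin{lemma}
\label{lem-lift}
Let $g$ be a monotone map from the ranked trees over some signature onto
a quasi-order $(X,\leq)$. Assume that every $y\leq g(t)$ equals $g(t')$
for some $t'\emb t$. If $K,L\subseteq X$ have regular preimages, then
$K$ and $L$ are separable if, and only if, $g^{-1}(K)$ and $g^{-1}(L)$
are.
\end{lemma}
\begin{proof}
If the preimages are inseparable, Theorem~\ref{thm-main} gives an
infinite tower between them. Its image is an infinite tower between $K$
and $L$, and Lemma~\ref{lem-tower} applies.

If the preimages are separable, the towers between them have bounded
length. A finite tower between $K$ and $L$ lifts to one between the
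preimages, starting from its last member and going down. So the towers
between $K$ and $L$ have bounded length too. We conclude as
in~\cite{CMM13}.

Let $U_i$ be the upward closure of the set of last members of towers of
length $i$ that start in $K$, and let $U_0=X$. The sets $U_i$ decrease
and are eventually empty. They are PT because $X$, being a monotone
image of a well-quasi-order, is a well-quasi-order. For $s\in K$, the
largest $i$ with $s\in U_i$ is odd, since otherwise $s$ would extend a
tower of length $i$. For $s\in L$ it is even, for the same reason. Hence
$\bigcup_{i\text{ odd}}(U_i\setminus U_{i+1})$ is a separator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ptime}]
A language is separable from itself exactly when it is empty, and
emptiness of tree automata is $\PTIME$-hard~\cite{TATA}. This gives the
lower bounds.

In cases (1) and (2) we test condition (3) of Theorem~\ref{thm-main}.
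Each automaton $\calA_S$ has polynomial size, and its
$\varepsilon$-rules can be eliminated in polynomial time. The admissible
contexts are recognised by a nondeterministic automaton of polynomial
size, which guesses the spine. Each condition in \eqref{eq-phi} is
therefore an emptiness test for a product of three automata of
polynomial size. There are at most $2n^4$ such tests in each of the
$n^4$ rounds, followed by one last emptiness test.

In case (3), consider ranked trees over a constant $\varepsilon$, a
binary concatenation symbol, and the labels $a$ as unary symbols. Let
$g$ evaluate such a tree to a forest. The nodes of $g(t)$ correspond to
the unary nodes of $t$. Passing to a piece of $t$ deletes some nodes of
$g(t)$, and any set of nodes of $g(t)$ can be deleted by removing the
corresponding unary nodes of $t$. So Lemma~\ref{lem-lift} applies once
we have automata for the preimages.

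Let $\calA$ be an automaton over the encoding by $\cons$ and $\nil$. We
take as new states the couples $[p,p']$ of states of sort $1$, with the
rules
\[
[p,p]\to\varepsilon\:,\qquad
[p,p'']\to[p,p']\cdot[p',p'']\:,\qquad
[p,p']\to a\bigl([r,r']\bigr)\:.
\]
The last rule is included whenever $\calA$ has rules
$p\to\cons(q,p')$, $q\to a(r)$ and $r'\to\nil$ for some $q$. By
induction on $t$, the new automaton accepts $t$ from $[p,p']$ exactly
when $\calA$ can go from $p$ to $p'$ while reading the trees of $g(t)$
from left to right. Thus $g^{-1}(L(p))$ is accepted from the states
$[p,p']$ such that $p'\to\nil$ is a rule. The construction takes
polynomial time.
\end{proof}

Separating a language from its complement amounts to asking whether it
is PT. This problem was known to be decidable~\cite{BSS12,GS16}, and we
can now give its complexity in terms of automata.

\begin{corollary}
Whether a regular language of ranked trees is PT can be decided in
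polynomial time for complete deterministic bottom-up automata. The
problem is $\EXPTIME$-complete for nondeterministic automata.
\end{corollary}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm-ptime} by complementing
the automaton, after a subset construction in the second case. For the
lower bound we reduce from universality, which is
$\EXPTIME$-complete~\cite{Sei90}. Given a language $L$ over $\Sigma$,
take a fresh unary symbol $b$. Let $L'$ consist of the trees $b^i(t)$,
with $t$ a tree over $\Sigma$, such that $i$ is even or $t\in L$. If $L$
is universal, then $L'$ is downward-closed, hence PT by Kruskal's
theorem. If $t\notin L$, the trees $b^i(t)$ form an infinite tower
between $L'$ and its complement.
\end{proof}

\section{Concluding remarks}
\label{sec-concl}

Separation by piecewise-testable languages is no harder on trees than on
words, although the separators may need exponential height. The
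algorithm never builds them. They appear only in the correctness proof,
where gauges keep the small-subword property available through all
rounds of the fixpoint computation.

Some quantitative questions remain. The exponent in our height bound is
a polynomial of degree six in $n$, up to a logarithmic factor, whereas
the lower bound has a linear exponent. For the deletion order,
Lemma~\ref{lem-lift} transfers the algorithm and the bound on towers,
but not the gauges, and we have not proved a singly exponential height
bound there. Finally, on words Theorem~\ref{thm-main} bounds the length
of towers by $2^{O(n^6\log n)}$ whatever the alphabet. The bound
of~\cite{HMT19} is exponential in the size of the alphabet, and that
article asks whether $n^{O(n)}$, or even $2^n$, always holds. Our
argument does not settle this.

\end{document}
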